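\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\TB}{\mathrm{TB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The classification of tree models with independence properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tree model is a random vector $K$ indexed by a finite tree, together with a leaf-to-root recursion for every root which turns $K$ into a vector with independent components. Gyotoku, Sasada and Weso\l owski asked whether there are tree models other than the tree-GIG, tree-Kummer and tree beta ones, and whether a general construction exists. We classify all smooth non-degenerate tree models, with both the recursions and the law unknown. Independence alone forces the recursion to be additive, in suitable coordinates, at every inner vertex. The leaves carry arbitrary independent noise. Unless the tree is a star, the rest of the model belongs to one of five explicit families: Gaussian, Kummer, second-kind beta, a hybrid family in which each vertex is freely chosen to be of GIG or of first-kind beta type, and a memoryless family with a free function on each edge. Circle-valued coordinates add three families, one of them built on the Lee--Yang polynomial. As a consequence, the tree-GIG law is a scaling limit of first-kind tree beta laws, which settles another question of the same authors. We also construct unitary and Wishart matrix models on every tree.
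\end{abstract}

\maketitle

\section{Introduction and Main Results}

A bijection between product spaces is \emph{independence preserving} (IP) if it carries some product of non-Dirac probability measures to a product measure. The Kac--Bernstein, Lukacs and Matsumoto--Yor properties are the standard bivariate instances. Sasada and Uozumi \cite{SU} found that most known bivariate examples come from quadrirational Yang--Baxter maps.

The multivariate examples considered here are indexed by a finite tree $G=(V,E)$. We write $u\sim v$ for adjacent vertices. Given a root $r$, let $\ch^{(r)}(v)$ be the set of children of $v$, and let $v_r$ be the parent of $v\ne r$. One looks for a random vector $K=(K_v)_{v\in V}$ and maps $\Psi^{(r)}$, computed recursively from the leaves, such that $\Psi^{(r)}(K)$ has independent components for every $r$. Four such models have been studied. In the following list $w$ runs over $\ch^{(r)}(v)$, and $(q_e)_{e\in E}$ are edge weights.
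\begin{enumerate}
\item The model of Massam and Weso\l owski \cite{MW} has $\Psi_v=k_v-\sum_w q_{vw}^2/\Psi_w$. The vector $K$ has the tree-GIG density, proportional to $\det(Q+\diag k)^{\beta-1}e^{-\sum a_vk_v}$ on the set where $Q+\diag k$ is positive definite. Here $Q$ is the weighted adjacency matrix.
\item The model of Piliszek and Weso\l owski \cite{PW} has $\Psi_v=k_v\prod_w(1+q_{vw}\Psi_w)$, and $K$ has the tree-Kummer law.
\item The two models of Gyotoku, Sasada and Weso\l owski \cite{GSW} have
\[
\Psi_v=k_v\prod_w\frac{1\mp q_{vw}\Psi_w}{1\mp\Psi_w}.
\]
Put $\delta_G(k)=\sum_{U\subseteq V}\prod_{e\subseteq U}q_e\prod_{v\in U}k_v$. The laws $\TB_{\mathrm I}^G(a,\beta,q)$ and $\TB^G_{\mathrm{II}}(a,\beta,q)$ of $K$ have densities proportional to $\delta_G(-k)^{\beta-1}\prod k_v^{a_v-1}$ and $\delta_G(k)^{-\beta}\prod k_v^{a_v-1}$ on suitable domains.
\end{enumerate}
In each of these papers the recursion is given, and a characterization theorem identifies the law. Section~1.3 of \cite{GSW} asks whether further tree models exist and whether they can be produced by a general scheme. It also asks for a limit leading from the tree beta to the tree-GIG model, and for matrix variate versions.

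Our main result answers the first two questions by a complete classification in the smooth category. We do not assume that the maps are rational, that they involve a group operation, or that they work for more than one law.

The paper is organized as follows. Subsection~\ref{ss:proto} lists the bivariate building blocks, and Subsection~\ref{ss:main} states the main results. Section~\ref{s:edge} solves the equation attached to one edge. Sections~\ref{s:forward} and~\ref{s:converse} prove the two directions of the classification, and Section~\ref{s:circle} extends it to circle-valued coordinates. Section~\ref{s:limit} gives the scaling limit, and Section~\ref{s:matrix} the matrix models.

\subsection{Bivariate prototypes}\label{ss:proto}
Throughout, smooth means $C^\infty$, and intervals are open, non-empty and possibly unbounded. A \emph{density on an interval} is a probability density which is smooth and positive there and zero elsewhere.

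Fix an edge $e=\{u,v\}$. Consider densities $\rho_u,\rho_v,\sigma_{uv},\sigma_{vu}$ on intervals $J_u,J_v,I_{uv},I_{vu}$, and smooth functions $g_{uv}\colon I_{uv}\to\R$ and $g_{vu}\colon I_{vu}\to\R$ whose derivatives never vanish. The \emph{edge equation} is
\begin{equation}\label{edge}
\rho_u\bigl(y+g_{vu}(z)\bigr)\,\sigma_{vu}(z)=\rho_v\bigl(z+g_{uv}(y)\bigr)\,\sigma_{uv}(y),\qquad (y,z)\in\R^2,
\end{equation}
where a side is zero when its factor $\sigma$ is zero. If $(Y,Z)$ has this joint density, then $Y+g_{vu}(Z)$ is independent of $Z$, and $Z+g_{uv}(Y)$ is independent of $Y$.

Here are five families of solutions. All formulas and conditions are meant to hold also with $u$ and $v$ exchanged. The densities $\sigma$ are determined by the other data and are listed in \eqref{table}.

\medskip\noindent\textbf{(G) Gaussian.} For $0<|\theta_e|<1$,
\[
\rho_u(x)\propto e^{-x^2/2}\ \text{ on }\R,\qquad g_{vu}(z)=\theta_ez\ \text{ on }\R.
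\]

\noindent\textbf{(K) Kummer.} For $a_u,q_e>0$ and $b_{uv}\in\{0,1\}$, with $a_u<a_v$ if $b_{uv}=0$,
\[
\rho_u(x)\propto\exp(a_ux-e^x)\ \text{ on }\R,\qquad g_{vu}(z)=\log(b_{uv}+q_ee^z)\ \text{ on }\R.
\]

\noindent\textbf{(B) Beta of the second kind.} For $0<a_u<\beta$ and an invertible non-negative matrix $W_{uv}=(W^{ij})_{i,j\in\{0,1\}}$, with $W_{vu}=W_{uv}^{\mathsf T}$,
\[
\rho_u(x)\propto e^{a_ux}(1+e^x)^{-\beta}\ \text{ on }\R,\qquad g_{vu}(z)=\log\frac{W^{10}+W^{11}e^z}{W^{00}+W^{01}e^z}\ \text{ on }\R.
\]
If $W^{ij}=0$ we require $a_u^{(i)}+a_v^{(j)}<\beta$, where $a_u^{(1)}=a_u$ and $a_u^{(0)}=\beta-a_u$.

\medskip\noindent\textbf{(H) Hybrid.} Let $a_u,\beta,c_e>0$, $\lambda_u\ge0$ and $b_{uv}\in\{0,1\}$, with $\lambda_va_u<\lambda_ua_v$ if $b_{uv}=0$. Put
\[
[x]_\lambda=\frac{1-e^{-\lambda x}}{\lambda},\qquad s_{uv}(y)=\frac{e^{\lambda_uy}-b_{uv}}{\lambda_u},
\]
with $[x]_0=x$, and $s_{uv}(y)=y$ if $\lambda_u=0$ (in which case $b_{uv}=1$). Then
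\[
\rho_u(x)\propto[x]_{\lambda_u}^{\beta-1}e^{-a_ux}\ \text{ on }(0,\infty),\qquad g_{vu}(z)=-s_{uv}^{-1}\Bigl(\frac{c_e}{s_{vu}(z)}\Bigr)\ \text{ on }\{s_{vu}>0\}.
\]

\noindent\textbf{(M) Memoryless.} Let $\varphi_{vu}\colon I_{vu}\to I_{uv}$ be a decreasing diffeomorphism between intervals unbounded above, with $\int e^{-z-\varphi_{vu}(z)}dz<\infty$, and let $\varphi_{uv}=\varphi_{vu}^{-1}$. Then
\[
\rho_u(x)=e^{-x}\ \text{ on }(0,\infty),\qquad g_{vu}=-\varphi_{vu}.
\]

An \emph{affine change at $u$} multiplies $y$ and the argument of $\rho_u$ by the same non-zero constant, and translates them independently. This preserves the form of \eqref{edge}. After such changes (H) with $\beta=1$ is contained in (M), and in the classification we count it there.

\begin{proposition}\label{p:edge}
The five families solve \eqref{edge}, and affine changes at $u$ and $v$ bring every solution to one of them. The family, the value of $\beta$, and the required change of the argument of $\rho_u$ can be read off from $\rho_u$ alone.
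\end{proposition}

Much of this proposition is known in pieces. The problem goes back to Narumi \cite{Nar}. For $J_u=\R$ it is the identifiability problem for additive noise models, where Zhang and Hyv\"arinen \cite{ZH} found the laws in (G), (K) and (B). Koudou and Vallois \cite{KV} obtained (H) with $b_{uv}=b_{vu}=1$ under a power series assumption. Bivariate maps of type (M) appear in \cite{Gyo}. We give a full proof because we need arbitrary intervals, exact parameter ranges, and also non-integrable solutions.

\subsection{Tree models and their classification}\label{ss:main}
The next definition keeps only the features common to the four models above. We call $y_{vw}$ the \emph{message} from $v$ to $w$, and $x_v$ the \emph{root variable} at $v$.

\begin{definition}\label{d:model}
Let $K$ have a smooth positive density on an open set $\cK\subseteq\R^V$, with $K\in\cK$. Let $x_v\colon\cK\to J_v$, $v\in V$, and $y_{vw}\colon\cK\to I_{vw}$, $v\sim w$, be Borel functions with values in intervals. Put $\Psi^{(r)}_r=x_r$, and $\Psi_v^{(r)}=y_{vv_r}$ for $v\neq r$. These data form a \emph{tree model} on $G$ if the following hold.
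\begin{enumerate}
\item[(T1)] For every $r$, the map $\Psi^{(r)}$ is a bijection of $\cK$ onto $B_r=J_r\times\prod_{v\ne r}I_{vv_r}$, and $\Psi^{(r)}(K)$ has independent components.
\item[(T2)] There are Borel functions $\Phi_v,\Phi_{vw}$ on the relevant products of intervals such that, on $\cK$,
\[
k_v=\Phi_v\bigl(x_v,(y_{uv})_{u\sim v}\bigr)=\Phi_{vw}\bigl(y_{vw},(y_{uv})_{u\sim v,\,u\ne w}\bigr).
\]
\item[(T3)] All $\Phi_{vw}$, and all $\Phi_v$ with $v$ not a leaf, are smooth, and their first partial derivatives never vanish.
\end{enumerate}
Two models are \emph{equivalent} if they differ by diffeomorphisms applied separately to the $k_v$, $x_v$ and $y_{vw}$, and by the choice of the root variables at leaves.
\end{definition}

Condition (T2), solved for the first argument, says that $\Psi_v^{(r)}$ is computed from $k_v$ and the values at the children. The models of \cite{MW,PW,GSW} satisfy the definition when $q_e\ne1$ in the beta case. Capital letters $X_v,Y_{vw}$ will denote $x_v(K),y_{vw}(K)$.

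\begin{remark}
Nothing is lost by letting $\Psi_v^{(r)}$, $v\ne r$, depend on $r$ only through $v_r$. Suppose that a separate recursion of the above kind is given for each root. Composing $\Psi_v^{(r)}$ with its own distribution function gives, up to $t\mapsto1-t$, the conditional distribution function of $K_v$ given the coordinates at the descendants of $v$. This depends only on $v_r$. In particular, the law of $K$ determines the model up to equivalence.
\end{remark}

The first main result is the general construction.

\begin{theorem}\label{t:forward}
Let $T$ be a finite tree. Assign a density $\rho_v$ to each vertex, and to each edge $\{u,v\}$ a solution of \eqref{edge} with these $\rho_u,\rho_v$. Define
\begin{equation}\label{add}
\Psi_v^{(r)}(k)=k_v+\sum_{w\in\ch^{(r)}(v)}g_{wv}\bigl(\Psi_w^{(r)}(k)\bigr),\qquad
f(k)=\rho_r\bigl(\Psi^{(r)}_r(k)\bigr)\prod_{v\ne r}\sigma_{vv_r}\bigl(\Psi_v^{(r)}(k)\bigr),
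\end{equation}
with $f(k)=0$ when the recursion leaves the prescribed intervals.
\begin{enumerate}
\item[(i)] The function $f$ is a probability density which does not depend on $r$. A vector $K^\circ$ with density $f$ and the maps \eqref{add} form a tree model on $T$, which we call \emph{additive}.
\item[(ii)] Let $G$ be obtained by attaching new leaves $\ell$ to vertices of $T$. Let the $K_\ell$ have arbitrary densities on intervals and be independent of each other and of $K^\circ$. For $v$ in $T$ put
\begin{equation}\label{leaves}
K_v=K_v^\circ-\sum_{\text{new }\ell\sim v}K_\ell .
\end{equation}
Then $K$ carries a tree model on $G$, with the same $X_v,Y_{vw}$ on $T$, and with $Y_{\ell v}=K_\ell$ and $Y_{v\ell}=X_v-K_\ell$.
\end{enumerate}
\end{theorem}

The second says that nothing else exists. Let $G^\circ$ be the tree obtained by deleting all leaves of $G$, and let $V^\circ$ be its vertex set.

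\begin{theorem}\label{t:converse}
Let $|V|\ge3$. Every tree model on $G$ is equivalent to one obtained by \eqref{leaves} from an additive model on $G^\circ$. If $G$ is not a star, the additive model can be chosen with all its edges in a single one of the families \textup{(G), (K), (B), (H), (M)}, with a common $\beta$ in cases \textup{(B)} and \textup{(H)}.
\end{theorem}

For a star, $G^\circ$ is one vertex and its law is arbitrary. By Theorem~\ref{t:forward}, every listed possibility occurs on every tree, and no restriction on the leaves can be added.

The known models are located as follows. In logarithmic coordinates, the tree-Kummer model is (K) with $b\equiv1$, and $\TB_{\mathrm{II}}^G$ is (B) with $W=\left(\begin{smallmatrix}1&1\\1&q_e\end{smallmatrix}\right)$. Family (H) with $b\equiv1$ gives the tree-GIG model if all $\lambda_v$ vanish, and $\TB_{\mathrm I}^G$ if none does. Family (G) is the Cholesky factorization of a Gaussian vector whose covariance graph is a tree. The remaining tree models appear to be new. They include the hybrids with both kinds of vertices, the other patterns of zeros in $b$ and $W$, and the infinite-dimensional family (M).

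\begin{remark}
Theorem~\ref{t:converse} also explains why quadrirational maps, in the sense of \cite{ABS}, occur in this subject. Use exponential coordinates in (K) and (B), and coordinates $e^{-\lambda_vx}$ at the vertices of (H) with $\lambda_v>0$. Outside (M), every $g_{vu}$ is then a M\"obius map. Hence the root change $(x_u,y_{vu})\mapsto(x_v,y_{uv})$ is birational, $x_v$ is a M\"obius function of $x_u$, and $y_{uv}$ is a M\"obius function of $y_{vu}$. So quadrirationality on inner edges follows from independence, with (M) as the only exception.
\end{remark}

A M\"obius recursion may have poles in its domain, so it is natural to allow values in the projective line. In an \emph{extended tree model}, each $k_v$ and each $y_{vw}$ takes values in an interval or in a circle. The $J_v$ remain intervals, and $\Phi_{vw}$ is required to be injective in its first argument. Some restriction on root variables is needed: under Haar measure on a torus, every recursion $\Psi_v=k_v+F_v((\Psi_w)_w)$ has independent components.

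\begin{theorem}\label{t:circle}
Suppose that $G^\circ$ has an edge. An extended tree model on $G$ is either equivalent to an ordinary one, or has the following form. In suitable coordinates, its lift to the universal cover of $\cK$ satisfies \eqref{leaves} and the recursion in \eqref{add} on $G^\circ$. All $X_v$, $v\in V^\circ$, have the same density $\rho$ on $(0,\pi)$. On the edges of $G^\circ$, the $g_{vu}$ are increasing diffeomorphisms of $\R$ with
\[
g_{vu}(z+\pi)=g_{vu}(z)+\pi,\qquad g_{uv}(y)=-g_{vu}^{-1}(-y).
\]
Moreover, one of the following holds.
\begin{enumerate}
\item[(C1)] $\rho(x)\propto(\sin x)^{\beta-1}e^{-ax}$ with $\beta>0$, $a\in\R$, and each $g_{vu}$ lifts the action of an element of $SL_2(\R)$ on the circle $\R/\pi\Z$ of lines in $\R^2$.
\item[(C2)] $\rho(x)\propto e^{-ax}$ with $a\in\R$, and the $g_{vu}$ are arbitrary.
\item[(C3)] All $g_{vu}$ are translations, and $\rho$ is arbitrary.
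\end{enumerate}
Conversely, on any tree such data define an extended tree model with coordinates in $\R/\pi\Z$.
\end{theorem}

\subsection{Future projects}
Our hypotheses are of a different kind from those of the characterizations in \cite{MW,GSW}. Those results fix the maps, but need no density and use only leaves as roots. We leave the maps free, but assume smoothness and use all roots. We do not treat recursions with critical points, or classify vector-valued models. The question in \cite{GSW} about representations by stochastic processes is not addressed here.

\section{The edge equation}\label{s:edge}

Abbreviate $g=g_{vu}$, $h=g_{uv}$, $J=J_u$, $\tilde J=J_v$, $I=I_{uv}$, $\tilde I=I_{vu}$, and put
\[
x=y+g(z),\qquad\tilde x=z+h(y).
\]
Let $p$ be the common value in \eqref{edge}. It is positive exactly on the connected open set
\[
D=\{z\in\tilde I,\ x\in J\}=\{y\in I,\ \tilde x\in\tilde J\}.
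\]
In particular $I=J-g(\tilde I)$. The data $\rho_u,\rho_v,g,h$ determine $p$ up to a constant, because the ratio of two solutions depends on $z$ alone and also on $y$ alone.

In Lemmas~\ref{l:shape}--\ref{l:Q}, $\rho_u$ and $\rho_v$ are densities, but the smooth positive functions $\sigma_{uv},\sigma_{vu}$ \emph{need not be integrable}.

\begin{lemma}\label{l:shape}
After affine changes, one of the following holds.
\begin{enumerate}
\item[(a)] $J=\tilde J=I=\tilde I=\R$.
\item[(b)] $J=\tilde J=(0,\infty)$, the intervals $I,\tilde I$ are unbounded above, and $-g$ is a decreasing bijection of $\tilde I$ onto $I$.
\item[(c)] $J=\tilde J=(0,\pi)$, $I=\tilde I=\R$, $g$ is increasing, and $g(z+\pi)=g(z)+\pi$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, $h(y)=-g^{-1}(-y)$. Whenever $J=\tilde J=(0,\infty)$, \textup{(b)} holds with no further change.
\end{lemma}

\begin{proof}
If $J=\R$, then $I=\R$ and $\tilde J-h(y)=\tilde I$ for all $y$. As $h$ is not constant, $\tilde J=\tilde I=\R$. By symmetry we may now assume $J,\tilde J\ne\R$. After a change of sign at $v$, $g$ is increasing. The section of $D$ at $y\in I$ is
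\[
g^{-1}(J-y)=\tilde J-h(y).
\]
Put $\alpha=\inf J$, and suppose that $\tilde\alpha=\inf\tilde J$ is finite. Then the left end of the section is strictly monotone in $y$. If $\alpha-y_1\le\inf g(\tilde I)$ for some $y_1\in I$, this end would equal $\inf\tilde I$ for all $y\ge y_1$. Hence $\alpha$ is finite, $\alpha-I\subseteq g(\tilde I)$, and
\[
g^{-1}(\alpha-y)=\tilde\alpha-h(y),\qquad y\in I.
\]
So $h$ is increasing. Since $\alpha-I=g(\tilde I)-(J-\alpha)$, the inclusion also gives $\inf g(\tilde I)=-\infty$.

The same argument applies to right ends, and with $u$ and $v$ exchanged. Thus $J,\tilde J$ are either half-lines of the same direction or both bounded. Normalizing them, the identities for the ends give (b) or (c). Finally, if $J=\tilde J=(0,\infty)$ and $g$ were decreasing, the change of sign would produce half-lines of opposite directions.
\end{proof}

Call a solution \emph{rigid} if $I=\tilde I=\R$ and $g,h$ are affine with $g'h'=1$. In cases (b) and (c), the solution is rigid as soon as $g$ is affine. For a rigid solution $\tilde x$ is a function of $x$. Applying $\partial_z-g'\partial_y$ to the logarithm of \eqref{edge} then gives
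\[
(\log\sigma_{vu})'(z)=-g'\,(\log\sigma_{uv})'(y).
\]
So both $\sigma$'s are exponential functions on $\R$, and are not integrable.

Put $M=\log\rho_u$ and $N=\log\rho_v$. Applying $\partial_y\partial_z$ to $\log p$ gives
\begin{equation}\label{mixed}
M''(x)\,g'(z)=N''(\tilde x)\,h'(y)\quad\text{on }D.
\end{equation}
Call a solution \emph{flat} if $M''\equiv0$, or equivalently $N''\equiv0$.

\begin{lemma}\label{l:liouville}
If a solution is neither rigid nor flat, then $M''$ and $N''$ never vanish, and there is a constant $\chi$ such that
\[
(\log|M''|)''=\chi M'',\qquad(\log|N''|)''=\chi N''.
\]
\end{lemma}

\begin{proof}
Where \eqref{mixed} is non-zero, take logarithms of absolute values and apply $\partial_y\partial_z$ again. Dividing the result by \eqref{mixed}, we obtain
\[
\chi(x):=\frac{(\log|M''|)''}{M''}(x)=\frac{(\log|N''|)''}{N''}(\tilde x).
\]
Near a point with $g'(z)h'(y)\ne1$, the functions $x,\tilde x$ are coordinates. Hence $\chi'(x)=0$ unless $x$ lies in
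\[
S=\{x\in J:\ g'(z)\,h'(x-g(z))=1\text{ for all }z\in\tilde I\}.
\]
Suppose that $S$ contains an interval. Differentiating there in $x$ gives $h''(x-g(z))=0$, and differentiating in $z$ then gives $g''\equiv0$. In cases (b) and (c) the solution is rigid. In case (a) it is rigid too, because $x-g(z)$ runs over $\R$. So $S$ has empty interior, and $\chi$ is constant on each component of $\{M''\neq0\}$.

If such a component had an endpoint in $J$, then $(\log|M''|)''=\chi M''$ would be bounded near it. So would $\log|M''|$, which is impossible. Thus the component is $J$, and \eqref{mixed} shows that $N''$ never vanishes either.
\end{proof}

\begin{lemma}\label{l:Q}
Consider a solution which is neither rigid nor flat.
\begin{enumerate}
\item[(i)] Let $\chi\ne0$, and put $\gamma=-2/\chi$, $P_u=|M''|^{-1/2}$, $P_v=|N''|^{-1/2}$. There are constants $\alpha_u,\kappa_u$ with
\[
\rho_u(x)\propto P_u(x)^\gamma e^{-\alpha_ux},\qquad P_u''=\kappa_uP_u,\qquad P_uP_u''\ne(P_u')^2,
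\]
and likewise for $v$. Let $\mathcal S_u$ be the space of solutions of $P''=\kappa_uP$ on $\R$. The function
\begin{equation}\label{Q}
R(y,z):=P_u(x)\,|g'(z)|^{-1/2}=P_v(\tilde x)\,|h'(y)|^{-1/2}
\end{equation}
is the restriction to $D$ of an element of $\mathcal S_u\otimes\mathcal S_v$.
\item[(ii)] In cases \textup{(b)} and \textup{(c)}, $\chi\ne0$, and $P_u,P_v$ vanish at the finite endpoints of $J,\tilde J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{l:liouville} says that $M''=\gamma(\log P_u)''$. This gives the form of $\rho_u$, and also $\gamma(P_uP_u''-(P_u')^2)=\pm1$. Differentiating the last identity shows that $P_u''/P_u$ is constant. The equality in \eqref{Q} follows from \eqref{mixed}, and it implies $\partial_y^2R=\kappa_uR$ and $\partial_z^2R=\kappa_vR$. So on each rectangle in $D$ the function $R$ agrees with an element of $\mathcal S_u\otimes\mathcal S_v$. These elements are analytic and $D$ is connected, so they all coincide.

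(ii) Fix $z$ and let $x\downarrow0$. Then $\tilde x\downarrow0$ and $h'(y)\to1/g'(z)$. If $M''(0+)$ is finite and non-zero, \eqref{mixed} gives $N''(0+)=M''(0+)\,g'(z)^2$ for every $z$, and the solution is rigid. This excludes $\chi=0$, for which $\log|M''|$ is affine. It also excludes $P_u(0)\ne0$. The endpoint $\pi$ and the function $P_v$ are treated in the same way.
\end{proof}

Consider now a non-rigid solution in case (c). Put $\gamma=0$ if it is flat. Otherwise Lemma~\ref{l:Q} gives $P_u\propto P_v\propto\sin$. In both cases
\begin{equation}\label{casec}
\rho_u(x)\propto(\sin x)^\gamma e^{-\alpha_ux},\quad\rho_v(x)\propto(\sin x)^\gamma e^{-\alpha_vx},\quad\sigma_{vu}(z)\propto g'(z)^{-\gamma/2}e^{\alpha_ug(z)-\alpha_vz}.
\end{equation}
For the last formula, note that $p\,R^{-\gamma}e^{\alpha_uy+\alpha_vz}$ (with $R^0=1$) depends on $z$ alone and on $y$ alone, so it is constant. It follows that
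\begin{equation}\label{quasi}
\sigma_{vu}(z+\pi)=e^{\pi(\alpha_u-\alpha_v)}\sigma_{vu}(z).
\end{equation}
Hence \emph{in case \textup{(c)} the function $\sigma_{vu}$ is never integrable}, whether or not the solution is rigid.

\begin{proof}[Proof of Proposition~\ref{p:edge}]
We first verify the five families. Up to constants, take
\begin{equation}\label{table}
\sigma_{vu}(z)=\begin{cases}
\exp(-(1-\theta_e^2)z^2/2)&\text{(G)},\\
\exp(a_vz-b_{vu}e^z)\,(b_{uv}+q_ee^z)^{-a_u}&\text{(K)},\\
e^{a_vz}(W^{00}+W^{01}e^z)^{a_u-\beta}(W^{10}+W^{11}e^z)^{-a_u}&\text{(B)},\\
(e^{-\lambda_vz}s_{vu}(z))^{\beta-1}e^{a_ug(z)-a_vz}&\text{(H)},\\
e^{g(z)-z}&\text{(M)}.
\end{cases}
\end{equation}
Then $\rho_u(x)\sigma_{vu}(z)$ is proportional on $D$ to
\[
\begin{cases}
\exp(-y^2/2-z^2/2-\theta_eyz)&\text{(G)},\\
\exp(a_uy+a_vz-b_{uv}e^y-b_{vu}e^z-q_ee^{y+z})&\text{(K)},\\
e^{a_uy+a_vz}\bigl(\sum_{i,j}W^{ij}e^{iy+jz}\bigr)^{-\beta}&\text{(B)},\\
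e^{-a_uy-a_vz}\bigl(e^{-\lambda_uy-\lambda_vz}(s_{uv}(y)s_{vu}(z)-c_e)\bigr)^{\beta-1}&\text{(H)},\\
e^{-y-z}&\text{(M)}.
\end{cases}
\]
For (H) we used $s_{uv}(y)-s_{uv}(-g(z))=e^{\lambda_uy}[x]_{\lambda_u}$. These expressions and their domains are unchanged when $(u,y)$ and $(v,z)$ are exchanged. This proves \eqref{edge}, apart from integrability.

The condition $|\theta_e|<1$, the conditions attached to zeros of $b$ and $W$, and the integral condition in (M) say exactly that \eqref{table} is integrable at both ends of $\tilde I$. This is immediate except in (H). There, if $b_{uv}=1$, then $g(z)\to0$ as $z\to\infty$, and \eqref{table} is integrable at $+\infty$. If $b_{uv}=0$, then $e^{a_ug}\propto s_{vu}^{a_u/\lambda_u}$, and integrability at $+\infty$ means $\lambda_va_u<\lambda_ua_v$. At the lower end, $b_{vu}=1$ gives $\sigma_{vu}(z)=O(z^{\beta-1})$ as $z\downarrow0$. If $b_{vu}=0$, then as $z\to-\infty$ the factor $e^{a_ug}$ is of order $e^{a_u\lambda_vz/\lambda_u}$, or decays faster than any exponential if $\lambda_u=0$. So integrability there means $\lambda_ua_v<\lambda_va_u$.

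Conversely, take an integrable solution. It is not rigid and is not in case (c). Since $\rho_u,\rho_v,g,h$ determine $p$, it suffices to find these four functions. The restrictions on the parameters then follow from the previous paragraph.

\emph{Case \textup{(a)}, $\chi=0$.} A flat solution is impossible in case (a), since $\rho_u$ is integrable on $\R$. For the same reason $M$ is not convex, so $M''=-e^{\lambda x+\mu}$ with constants $\lambda,\mu$. After affine changes, each of $\rho_u,\rho_v$ is as in (G) or (K).

If $\rho_u$ is Gaussian and $\rho_v$ is not, \eqref{mixed} reads $e^{-z}g'(z)=(e^h)'(y)$. Then $e^h$ is a non-constant affine function which is positive on $\R$, a contradiction. If both are Gaussian, then $g'=h'=\theta_e$ is constant. Here $\theta_e^2\ne1$ by non-rigidity, so translations of $y,z$ remove the constant terms of $g,h$. This is (G). If neither is Gaussian, then $e^{-z}(e^g)'(z)=e^{-y}(e^h)'(y)$ is a constant $q_e\neq0$. Hence $e^g=b_{uv}+q_ee^z$ and $e^h=b_{vu}+q_ee^y$. Positivity gives $q_e>0$ and $b_{uv},b_{vu}\ge0$, and translations of $y,z$ make each $b$ equal to $0$ or $1$. This is (K).

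\emph{Case \textup{(a)}, $\chi\ne0$.} The function $P_u$ is positive on $\R$ and is not an exponential. After an affine change it is therefore a multiple of $\cosh(x/2)$, and so is $P_v$. This gives the densities in (B), with $\beta=-\gamma$, and
\[
R=e^{-(y+z)/2}\sum_{i,j}W^{ij}e^{iy+jz}.
\]
By \eqref{Q}, the coefficients of $e^{y/2}$ and $e^{-y/2}$ are positive for all $z$, and their ratio is $e^{g(z)}$. So $W\ge0$ and $g$ is as in (B). The same holds for $h$ with $W^{\mathsf T}$. Finally $\det W\ne0$, because $g'\ne0$.

\emph{Case \textup{(b)}.} A flat solution becomes (M) after rescaling. Otherwise $P_u(0)=0$ and $P_u>0$ on $(0,\infty)$. Thus $\kappa_u=\lambda_u^2/4$ with $\lambda_u\ge0$, and $P_u\propto e^{\lambda_ux/2}[x]_{\lambda_u}$. This gives the densities in (H), with $\beta=\gamma+1$. Put $s=(e^{\lambda_uy}-1)/\lambda_u$ and $t=(e^{\lambda_vz}-1)/\lambda_v$, read as $y$ or $z$ when the corresponding $\lambda$ is zero. Then
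\[
R=e^{-(\lambda_uy+\lambda_vz)/2}(A_0+A_1s+A_2t+A_3st).
\]
This function vanishes on the curve $y=-g(z)$. Along the curve $s$ is a strictly decreasing function of $t$, with $t\to\infty$ at one end and $s\to\infty$ at the other. If $A_3=0$, the curve is a line, so $s$ and $t$ are unbounded below. Then $\lambda_u=\lambda_v=0$ and the solution is rigid. So $A_3\neq0$, and the curve is a full branch
\[
(s-s_0)(t-t_0)=c,\qquad s>s_0,\quad t>t_0,
\]
with $c>0$. If $\inf I$ is finite, translate $y$ so that $\inf I=0$; then $s_0=0$. Otherwise $\lambda_u>0$ and $s_0=-1/\lambda_u$. In either case $s-s_0=s_{uv}(y)$, and similarly $t-t_0=s_{vu}(z)$. Thus $g$ and $h$ are as in (H).

In every case, any change which puts $\rho_u$ and $\rho_v$ in the listed form could be used. The five forms of $\rho_u$ are affinely inequivalent, and $\beta$ is determined by the affine invariant $\chi$. This proves the last assertion.
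\end{proof}

\section{Forward direction: edge solutions glue to tree models}\label{s:forward}

\begin{proof}[Proof of Theorem~\ref{t:forward}]
(i) Define $\Phi^{(r)}$ on the box $B_r$ by
\[
\Phi_v^{(r)}(\xi)=\xi_v-\sum_{w\in\ch^{(r)}(v)}g_{wv}(\xi_w).
\]
This map is triangular with unit diagonal. It is therefore a volume-preserving diffeomorphism onto an open set, and its inverse is $\Psi^{(r)}$. So $f$ is the density of the image under $\Phi^{(r)}$ of the product law $\mu_r=\rho_r\otimes\bigotimes_{v\ne r}\sigma_{vv_r}$.

For $u\sim v$, define $S\colon B_u\to B_v$ by replacing $(\xi_u,\xi_v)=(x,z)$ with $(y,\tilde x)$, where
\[
y=x-g_{vu}(z),\qquad\tilde x=z+g_{uv}(y).
\]
It is a composition of two shears. By \eqref{edge}, it is a bijection which carries $\mu_u$ to $\mu_v$. The two rootings differ only on the edge $\{u,v\}$, so substitution gives $\Phi^{(v)}\circ S=\Phi^{(u)}$. Hence the image set and the density $f$ are the same for adjacent roots, and so for all roots. By the recursion, $\Psi_v^{(r)}$ depends on $r\neq v$ only through $v_r$. Conditions (T1)--(T3) follow.

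(ii) For a root $r$ in $T$, the vector $\Psi^{(r)}(K)$ consists of the components for $K^\circ$ together with the $K_\ell$. These are independent and range over a box.

For a new leaf $\ell\sim v$, let $\sigma$ be the density of $K_\ell$ and $I_{\ell v}$ its interval. Start from the root $v$ and replace the pair $(X_v,K_\ell)$ by $(Y_{v\ell},X_\ell)$, where
\[
X_\ell=\frac{\int_{-\infty}^{K_\ell}\rho_v(Y_{v\ell}+t)\,\sigma(t)\,dt}{\int_{\R}\rho_v(Y_{v\ell}+t)\,\sigma(t)\,dt}.
\]
On the null set of values of $Y_{v\ell}$ where the denominator is infinite, use the indicator of $J_v$ in place of $\rho_v$. This replacement is a Borel bijection of $J_v\times I_{\ell v}$ onto $(J_v-I_{\ell v})\times(0,1)$. Given $Y_{v\ell}$, the variable $X_\ell$ is uniform, so (T1) holds for the root $\ell$. The inverse bijection supplies $\Phi_\ell$, and all the other functions in (T2) are additive.
\end{proof}

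\section{Converse direction: independence forces additivity}\label{s:converse}

Fix a tree model on $G$ with $|V|\ge3$. For $r\in V^\circ$, the inverse of $\Psi^{(r)}$ is smooth and triangular with non-vanishing diagonal, so $\Psi^{(r)}$ is a diffeomorphism. It follows that for $v\in V^\circ$ and $w\sim v$ the variables $X_v$ and $Y_{wv}$ have smooth positive densities $\rho_v$ and $\sigma_{wv}$ on $J_v$ and $I_{wv}$.

By (T2), the message $y_{vw}$ is a function of $x_v$ and of all messages entering $v$. Independence removes all but one of them.

\begin{lemma}\label{l:local}
For $v\in V^\circ$ and $w\sim v$, there is a smooth function $H$ on $J_v\times I_{wv}$, with $\partial_xH\ne0$, such that $y_{vw}=H(x_v,y_{wv})$.
\end{lemma}

\begin{proof}
Let $\zeta=(y_{uv})_{u\sim v,\,u\ne w}$. First root the tree at $w$. By (T2), $y_{wv}$ is a function of $x_w$ and $(y_{tw})_{t\sim w}$. So the pair $(y_{vw},y_{wv})$ is a function of components of $\Psi^{(w)}$ other than $\zeta$. By (T1), this pair is independent of $\zeta$, and its set of values is the same on every level set of $\zeta$.

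Now root the tree at $v$. Then $y_{vw}=H(x_v,y_{wv},\zeta)$, where $H$ is defined by
\[
\Phi_{vw}\bigl(H(x,z,\zeta),\zeta\bigr)=\Phi_v(x,z,\zeta).
\]
By the implicit function theorem $H$ is smooth and $\partial_xH\ne0$. The map $H(\cdot,z,\zeta)$ is injective, since $\Psi^{(v)}$ is a bijection. Its image does not depend on $\zeta$, and its orientation is constant. It carries $\rho_v$ to the conditional law of $Y_{vw}$ given the values $z,\zeta$ of the incoming messages. By the first paragraph, this law does not depend on $\zeta$.

Hence, for almost all $(z,\zeta,\zeta')$, the map $H(\cdot,z,\zeta')^{-1}\circ H(\cdot,z,\zeta)$ is an increasing bijection of $J_v$ which preserves $\rho_v$. It preserves the strictly increasing distribution function, so it is the identity. By continuity, $H$ does not depend on $\zeta$.
\end{proof}

An inner vertex has at least two neighbours, and comparing them produces a group law. The argument is a differentiable form of the classical solution of the generalized associativity equation; compare \cite{ABH}.

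\begin{lemma}\label{l:vertex}
Let $v\in V^\circ$. After separate changes of the coordinates $k_v$, $x_v$ and $y_{vw}$, $w\sim v$, there are smooth functions $g_{wv}$ with non-vanishing derivatives such that
\begin{equation}\label{vertex}
x_v=k_v+\sum_{w\sim v}g_{wv}(y_{wv}),\qquad y_{vw}=x_v-g_{wv}(y_{wv}).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_d$, $d\ge2$, be the neighbours of $v$, and put $x=x_v$, $z_i=y_{w_iv}$. By Lemma~\ref{l:local}, for each $i$,
\[
\Phi_v(x,z_1,\dots,z_d)=\Phi_{vw_i}\bigl(H_i(x,z_i),(z_j)_{j\ne i}\bigr)
\]
on the whole product of intervals. Therefore
\[
A_i:=\frac{\partial_{z_i}\Phi_v}{\partial_x\Phi_v}=\frac{\partial_{z_i}H_i}{\partial_xH_i}
\]
depends only on $(x,z_i)$. By (T3) it never vanishes.

The vector fields $\partial_{z_i}-A_i\partial_x$ annihilate $\Phi_v$. So does the commutator of two of them, which is $(A_i\partial_xA_j-A_j\partial_xA_i)\partial_x$. Since $\partial_x\Phi_v\neq0$, we obtain
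\[
\partial_x\log|A_i(x,z_i)|=\partial_x\log|A_j(x,z_j)|,\qquad i\ne j.
\]
Both sides are thus a function of $x$ alone. Consequently $A_i=-\omega(x)\,g_i'(z_i)$, with one smooth function $\omega>0$ and with $g_i'\ne0$.

Take $\int dx/\omega(x)$ as the new coordinate $x$, and put $t_i=g_i(z_i)$. Then $\partial_{t_i}+\partial_x$ annihilates $\Phi_v$ and $H_i$. Their domains are boxes, hence convex, so
\begin{equation}\label{phieta}
\Phi_v=\phi\Bigl(x-\sum_it_i\Bigr),\qquad H_i=\eta_i(x-t_i).
\end{equation}
The functions $\phi$ and $\eta_i$ have non-vanishing derivatives, so they are diffeomorphisms onto the ranges of $k_v$ and $y_{vw_i}$. Replacing $k_v$ by $\phi^{-1}(k_v)$ and $y_{vw_i}$ by $\eta_i^{-1}(y_{vw_i})$ gives \eqref{vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Apply Lemma~\ref{l:vertex} at every inner vertex. The changes do not conflict: $y_{vw}$ is reparametrized only at $v$, and at $w$ this merely composes $g_{vw}$ with a diffeomorphism. For a leaf $\ell\sim v$, take $g_{\ell v}(y_{\ell v})$ as the new value of both $k_\ell$ and $y_{\ell v}$.

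Define $K^\circ$ by \eqref{leaves}, and fix $r\in V^\circ$. By \eqref{vertex}, the components of $\Psi^{(r)}(K)$ indexed by $V^\circ$ are obtained from $K^\circ$ by the recursion \eqref{add} on $G^\circ$. The other components are the $K_\ell$. So $K^\circ$ has the density in \eqref{add}, and the $K_\ell$ are independent of each other and of $K^\circ$.

Let $\{u,v\}$ be an edge of $G^\circ$. By \eqref{vertex}, the map $\Psi^{(v)}\circ(\Psi^{(u)})^{-1}$ is the double shear $S$ of Section~\ref{s:forward}. It maps $B_u$ onto $B_v$ and one product density to the other. This is the edge equation \eqref{edge}. Hence $K^\circ$ is an additive model.

If $G$ is not a star, $G^\circ$ has an edge. Apply Proposition~\ref{p:edge} to each of its edges. The family, the value of $\beta$ and the normalization of $x_v$ depend only on $\rho_v$, so they agree for edges meeting at $v$. As $G^\circ$ is connected, the family and $\beta$ are the same everywhere. Finally, a translation of $y_{vw}$ is compensated in \eqref{vertex} by translations of $g_{wv}$ and $k_v$, and does not affect other edges. So all edges can be normalized at once.
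\end{proof}

\section{Circle-valued models}\label{s:circle}

\begin{proof}[Proof of Theorem~\ref{t:circle}]
The proof of Lemma~\ref{l:local} applies unchanged. The image of $H(\cdot,z,\zeta)$ may now be an arc, but it was shown there not to depend on $\zeta$.

Lift all $k_v$ and $y_{vw}$ to real functions on the universal cover of $\cK$. For $r\in V^\circ$, the lift of $\Psi^{(r)}$ is a diffeomorphism onto a product of intervals, and the pulled-back measure is a product in these coordinates. The identities in (T2) and Lemma~\ref{l:local} also lift. So Lemma~\ref{l:vertex} applies to the lifts, and \eqref{edge} holds on every edge of $G^\circ$. The $\sigma$'s are now the pulled-back densities, which may fail to be integrable. The original functions have the form \eqref{phieta}, with local diffeomorphisms $\phi,\eta_i$. By Lemma~\ref{l:shape}, the intervals $J_v$, $v\in V^\circ$, are either all unbounded or all bounded in the additive coordinates.

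Suppose that they are unbounded. The domain of each of $\phi,\eta_i$ is a union of translates of $J_v$, on each of which the map is injective. These translates are nested, so $\phi$ and $\eta_i$ are injective. Thus $k_v$ and the outgoing messages range over intervals. So do the incoming messages, since two lifts of one point of a circle would give different $t_i$ with the same $\eta_i(x-t_i)$. The model is therefore equivalent to an ordinary one.

Suppose that they are bounded. Choosing signs successively along the tree, we put every edge of $G^\circ$ in case (c) of Lemma~\ref{l:shape}. On such an edge neither $\sigma$ is integrable, so both messages are circle-valued.

We claim that the $\sigma$'s are periodic. The form $A_i\,dz_i=-dg_i$ is defined on the circle itself, so one turn of $z_i$ changes $t_i$ by a non-zero constant. By \eqref{phieta}, $\eta_i$ is periodic, and so is the density pulled back by $\eta_i$. This proves the claim.

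On a non-rigid edge, \eqref{quasi} now forces $\alpha_u=\alpha_v$, so $\rho_u=\rho_v$ by \eqref{casec}. On a rigid edge, $g(z)=z+c$ and $h(y)=y+c$, so $x_u=x_v$ and again $\rho_u=\rho_v$. If all edges are rigid, we have (C3). Otherwise the common density is as in \eqref{casec}, and $\gamma=0$ gives (C2).

Let $\gamma\ne0$, and put $\mathbf e(z)=(\cos z,\sin z)^{\mathsf T}$. On a non-rigid edge, Lemma~\ref{l:Q} shows that $\sin(y+g(z))\,g'(z)^{-1/2}$ is bilinear in $\mathbf e(y)$ and $\mathbf e(z)$. Hence
\begin{equation}\label{proj}
A\,\mathbf e(z)=g'(z)^{-1/2}\,\mathbf e(g(z))
\end{equation}
for a matrix $A$. Taking Wronskians gives $\det A=1$. Rigid edges correspond to rotations $A$. This is (C1), with $\beta=\gamma+1$.

Conversely, each $g$ in (C1) satisfies \eqref{proj} for some $A\in SL_2(\R)$, and $g^{-1}$ satisfies it with $A^{-1}$. Therefore
\[
\frac{\sin(y+g(z))}{\sqrt{g'(z)}}=\det\bigl(\mathbf e(-y),A\mathbf e(z)\bigr)=\det\bigl(A^{-1}\mathbf e(-y),\mathbf e(z)\bigr)=\frac{\sin(z+h(y))}{\sqrt{h'(y)}}.
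\]
In all three cases, $0<y+g(z)<\pi$ is equivalent to $0<z+h(y)<\pi$. So \eqref{edge} holds with $\pi$-periodic functions $\sigma$. They are given by \eqref{casec} with $\alpha_u=\alpha_v=a$ in (C1) and (C2), and are constant in (C3). The proof of Theorem~\ref{t:forward}(i) now applies with $k_v$ and $y_{vw}$ taken modulo $\pi$.
\end{proof}

\section{The tree-GIG model as a scaling limit of tree beta models}\label{s:limit}

Consider the hybrid model on $G$ with $b\equiv1$. Fix $a,\beta,c$, and let $f_\lambda$ be its density. By \eqref{add} and \eqref{table},
\begin{equation}\label{hyb}
f_\lambda(k)\propto\Bigl(\prod_{v\in V}\bigl[\Psi_v^{(r)}(k)\bigr]_{\lambda_v}\Bigr)^{\beta-1}e^{-\sum_va_vk_v}
\end{equation}
on the set where all $\Psi_v^{(r)}(k)$ are positive. For example, take the path $1\sim0\sim2$ with $\lambda_0=0$, $\lambda_1=\lambda_2=1$, and put $t_i=e^{-k_i}\in(0,1)$. Then $(k_0,t_1,t_2)$ has density proportional to
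\[
\bigl(k_0(1-t_1)(1-t_2)-c_1t_1(1-t_2)-c_2t_2(1-t_1)\bigr)^{\beta-1}e^{-a_0k_0}\,t_1^{a_1-1}t_2^{a_2-1}
\]
where the bracket is positive. The root variable is gamma at the middle vertex and, in the coordinates $t_i$, beta at the two ends.

\begin{theorem}
The law \eqref{hyb} is continuous in $\lambda\in[0,\infty)^V$ in total variation. In particular, let $q_e\ne0$ for all $e$, and let $K^{(\varepsilon)}\sim\TB_{\mathrm I}^G(a/\varepsilon,\beta,1-\varepsilon^2q^2)$. As $\varepsilon\downarrow0$, the vector $(-\varepsilon^{-1}\log K_v^{(\varepsilon)})_{v\in V}$ converges in total variation to the tree-GIG law with parameters $a,\beta,q$.
\end{theorem}

\begin{proof}
The function
\[
g_{vu}(z)=-\lambda_u^{-1}\log\bigl(1+\lambda_uc_e/s_{vu}(z)\bigr),
\]
read as $-c_e/s_{vu}(z)$ when $\lambda_u=0$, is negative and jointly continuous in $\lambda\in[0,\infty)^V$ and $z>0$. For $\lambda_v\le C$ we have $[z]_C\le[z]_{\lambda_v}\le z$. By dominated convergence, the normalizing constants of all $\rho_v$ and $\sigma_{vu}$ are continuous in $\lambda$. So $f_{\lambda'}(k)\to f_\lambda(k)$ as $\lambda'\to\lambda$, at every $k$ with $f_\lambda(k)>0$. Then
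\[
\int|f_{\lambda'}-f_\lambda|=2\int(f_\lambda-f_{\lambda'})^+\longrightarrow0.
\]

Suppose that all $\lambda_v>0$, and put $\hat k_v=e^{-\lambda_vk_v}$ and $\hat\Psi_v=e^{-\lambda_v\Psi_v}$. The recursion \eqref{add} becomes
\[
\hat\Psi_v=\hat k_v\prod_{w\in\ch^{(r)}(v)}\frac{1-\hat q_{vw}\hat\Psi_w}{1-\hat\Psi_w},\qquad\hat q_{vw}=1-\lambda_v\lambda_wc_{vw}.
\]
By \cite[Lemmas 2.3--2.5]{GSW}, this recursion maps the domain of $\TB^G_{\mathrm I}$ bijectively onto $(0,1)^V$, and $\prod_v(1-\hat\Psi_v)=\delta_G(-\hat k)$ with weights $\hat q$. Hence $\hat K\sim\TB_{\mathrm I}^G((a_v/\lambda_v)_v,\beta,\hat q)$.

If $\lambda=0$ and $c_e=q_e^2$, then $\Psi_v=k_v-\sum_wq_{vw}^2/\Psi_w$. These are the pivots in Gaussian elimination of $Q+\diag k$ from the leaves, so \eqref{hyb} is the tree-GIG density. Taking $\lambda_v=\varepsilon$ for all $v$ proves the limit.
\end{proof}

\section{Matrix variate tree models}\label{s:matrix}

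A matrix version of the tree-GIG model is due to Bobecka \cite{Bob}. We give matrix versions of (C1) and of the tree-Kummer model. As in Section~\ref{s:forward}, only a change of root across one edge has to be checked. In both cases $\Psi^{(r)}$ is formed from $x_r$ and the $y_{vv_r}$ as in Definition~\ref{d:model}.

\subsection{Unitary matrices}
Let $k_v\in U(n)$ and $\theta_e\in(-1,1)$, and put $m_\theta(Y)=(\theta+Y)(1+\theta Y)^{-1}$. This map preserves $U(n)$ and the open unit ball of the operator norm, because
\[
(1+\theta Y)^*(1+\theta Y)-(\theta+Y)^*(\theta+Y)=(1-\theta^2)(1-Y^*Y).
\]
Order the neighbours of each $v$ as $w_1,\dots,w_d$. With $R_i=m_{\theta_{vw_i}}(y_{w_iv})$, define recursively
\[
x_v=k_vR_1\cdots R_d,\qquad y_{vw_i}=R_{i+1}\cdots R_d\,k_v\,R_1\cdots R_{i-1}.
\]
Let $L(A)=\tr\Log(1+A)$, with the principal logarithm, and put
\[
\Lambda(k)=L(x_r)+\sum_{v\ne r}L(\theta_{vv_r}y_{vv_r}).
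\]

\begin{theorem}
Almost everywhere, $\Lambda$ does not depend on $r$. Let $\operatorname{Re}s>-1/2$, and let $K$ have density proportional to $\exp(2\operatorname{Re}(s\Lambda))$ with respect to Haar measure on $U(n)^V$. Then $\Psi^{(r)}(K)$ has independent components for every $r$.
\end{theorem}

\begin{proof}
Let $u\sim v$, and write $\theta=\theta_{uv}$, $Y=y_{uv}$, $Z=y_{vu}$. By the cyclic form of the products, $x_u$ is conjugate to $m_\theta(Z)Y$, and $x_v$ to $Zm_\theta(Y)$. So we must show that
\[
L(\theta Z)+L(m_\theta(Z)Y)=L(\theta Y)+L(Zm_\theta(Y)).
\]
For $\|Y\|,\|Z\|<1$, both sides are continuous logarithms of $\det(1+\theta Y+\theta Z+ZY)$ which vanish at the origin, so they agree. The identity extends by continuity to unitary $Y,Z$ at which this determinant is non-zero.

Each $\Psi_v^{(r)}$ is $k_v$ multiplied on both sides by unitary functions of the coordinates at its descendants. Hence $\Psi^{(r)}$ is a bijection which preserves Haar measure, and the density factorizes in these coordinates. The factors for $v\ne r$ are bounded. The root factor is the Hua--Pickrell density, which is integrable for $\operatorname{Re}s>-1/2$; see \cite{BO}.
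\end{proof}

For $n=1$ this is a model of type (C1), with $\beta=1+2\operatorname{Re}s$. Summing from the leaves to the root gives
\[
e^{\Lambda(k)}=\sum_{U\subseteq V}\ \prod_{e\in\partial U}\theta_e\prod_{v\in U}k_v,
\]
where $\partial U$ is the set of edges with exactly one end in $U$. This is the Lee--Yang polynomial of the tree \cite{LY}. For $\theta_e\neq0$ it equals $\delta_G$ with $q_e=\theta_e^{-2}$, after a rescaling of the variables. So the polynomial of \cite{GSW} carries a third tree model, which lives on a torus.

\subsection{Positive definite matrices}
Assign to each edge a weight $q_e>0$ and a Euclidean space $\mathcal H_e$ of dimension $n_e$. Let $k_v$ be a positive definite operator on $\mathcal H_v=\bigotimes_{e\ni v}\mathcal H_e$, and put $N_v=\dim\mathcal H_v$. Write $\tr_e$ for the partial trace over all factors except $\mathcal H_e$. For $e=\{u,v\}$ put $C_{uv}=1+q_e\tr_ey_{uv}$, acting on the factor $\mathcal H_e$ of $\mathcal H_v$. For fixed $v$ these operators commute. Define recursively
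\[
\Psi_v^{(r)}=C^{1/2}k_vC^{1/2},\qquad C=\prod_{u\in\ch^{(r)}(v)}C_{uv}.
\]

\begin{theorem}
The sum $\Sigma(k)=\sum_v\tr\Psi_v^{(r)}(k)$ does not depend on $r$. Let $a_v>(N_v-1)/2$, and let $K$ have density proportional to $e^{-\Sigma(k)}\prod_v(\det k_v)^{a_v-(N_v+1)/2}$. Then for every $r$ the components of $\Psi^{(r)}(K)$ are independent, and $X_r$ is a Wishart matrix.
\end{theorem}

\begin{proof}
For $e=\{u,v\}$,
\[
\tr x_u+\tr y_{vu}=\tr y_{uv}+\tr y_{vu}+q_e\tr\bigl((\tr_ey_{uv})(\tr_ey_{vu})\bigr),
\]
which is symmetric in $u$ and $v$. This proves the first claim. Congruences preserve the measure $(\det k_v)^{-(N_v+1)/2}dk_v$, so the triangular bijection $\Psi^{(r)}$ preserves the product of these measures. With respect to that product, the density of $\Psi^{(r)}(K)$ at $\xi$ is proportional to
\[
\prod_v(\det\xi_v)^{a_v}e^{-\tr\xi_v}\prod_{v\ne r}\det(1+q_e\tr_e\xi_v)^{-a_{v_r}N_{v_r}/n_e},\qquad e=\{v,v_r\}.
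\]
This function factorizes, and it is integrable because the second product is at most $1$.
\end{proof}

When all $n_e=1$, this is the tree-Kummer model of \cite{PW}. For a single edge it is the Wishart--Kummer property of Ko\l odziejek and Piliszek \cite{KP}.

\end{document}
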